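\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjL}{Conjecture}
\newtheorem*{opq}{Open Problem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\La}{\Lambda}
\newcommand{\bz}{\bm\zeta}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathscr E}
\newcommand{\Y}{\mathrm{Y}(\mathfrak{gl}_{m|n})}
\newcommand{\Uq}{\mathrm{U}_q(\widehat{\mathfrak{gl}}_{m|n})}
\newcommand{\Ug}{\mathrm{U}_q(\widehat{\mathfrak{g}})}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\le}{\leqslant}
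\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Tame representations]{Classification of tame representations of super Yangians\\ and quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lu's conjecture that a finite-dimensional irreducible $\Y$-module is tame only if it is thin, for all $m,n$ and all parity sequences. We classify these modules in terms of dimer configurations on finite regions of a planar quiver, and give the action of the Drinfeld generators on their Gelfand-Tsetlin bases. We obtain the same results for the quantum affine superalgebra of type A, and show that tame and thin are equivalent for irreducible modules of untwisted quantum affine algebras of every type.
\end{abstract}

\maketitle

\section{Introduction}
The super Yangian $\Y$ was defined in \cite{Naz91}, and its finite-dimensional irreducible modules were classified in \cite{Z96}. Its Cartan currents generate a commutative subalgebra, the \emph{Gelfand-Tsetlin algebra}. A module is \emph{tame} if this subalgebra is diagonalizable on it, and \emph{thin} if in addition all joint eigenspaces are one-dimensional.

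For $n=0$, Nazarov and Tarasov \cite{NT98} confirmed a conjecture of Cherednik \cite{Che87}: up to a one-dimensional twist, the finite-dimensional irreducible tame modules are the tensor products of skew representations with parameters in distinct $\Z$-cosets. In particular they are thin. Brito and Mukhin \cite{BM17} proved that tame and thin are equivalent for quantum affine algebras of type B, and expected the same in all types. In both papers thinness is deduced from a classification.

In the super case, Lu \cite{Lu21} computed the action of the Drinfeld currents on skew representations, observed that further tame modules exist, and posed the following.

\begin{conjL}[\cite{Lu21}]
Every finite-dimensional irreducible tame $\Y$-module is thin.
\end{conjL}
\begin{opq}[\cite{Lu21}]
Determine all finite-dimensional irreducible tame $\Y$-modules.
\end{opq}

He settled both for $m=n=1$. Recently Futorny, Li and Zhang \cite{FLZ26} determined when an irreducible tensor product of covariant evaluation modules is tame, and built Gelfand-Tsetlin bases for tensor products of skew representations with parameters in distinct $\Z$-cosets. To our knowledge, both questions have remained open in general.

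We answer both, for all $m,n$ and all parity sequences. Theorem \ref{thm:thin} proves the conjecture for all irreducible highest weight modules, of finite or infinite dimension. Its proof uses no classification, and it also confirms the expectation of Brito and Mukhin. Theorem \ref{thm:class} solves the open problem. The tame modules are parametrized by \emph{shapes}, which are finite regions of a planar quiver with a dimer configuration obeying local rules, together with a one-dimensional twist and a polynomial for each odd simple root. Theorem \ref{thm:basis} gives all matrix elements, extending \cite[Theorem 3.1]{Lu21} from skew representations to all tame modules, in a different normalization. For the standard parity sequence, Theorem \ref{thm:glued} shows that the shapes come from an even and an odd tableau glued along parts of their boundaries.

Several ingredients are borrowed. Generating $\ell$-weights from the poles of the Cartan currents is in the spirit of the Frenkel-Mukhin algorithm \cite{FM01}, and the form of the non-Cartan currents goes back to \cite{You15}. Double poles as the obstruction to thinness, non-intersecting paths, and explicit matrix elements appear in the work of Freitas and Mukhin \cite{FM26} on thin modules of quantum toroidal $\gl_n$; see also \cite{MY12,BM17}. Modules built from dimer models are the crystal representations of quiver Yangians \cite{LY20,GLY21}. Our use of heaps \cite{Vie86} resembles that of \cite{KR10}, and Lemma \ref{lem:words} is an exchange argument familiar from chip-firing \cite{BLS91}. The main new point is that \emph{every} irreducible tame module is governed by such combinatorics.

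\medskip

Section \ref{sec:prelim} recalls the super Yangian and introduces shapes. Section \ref{sec:main} states and proves the results for $\Y$. Section \ref{sec:q} treats the quantum affine case.

\section{Super Yangian $\Y$}\label{sec:prelim}
\subsection{Gauss decomposition}
Put $N=m+n$ and $I=\{1,\dots,N-1\}$. Fix a \emph{parity sequence} $s_i=(-1)^{|i|}$, $1\le i\le N$, with $m$ entries equal to $1$. It is \emph{standard} if $s_1=\dots=s_m=1$. The superalgebra $\Y$ is generated by the coefficients of series $t_{ij}(u)=\delta_{ij}+O(u^{-1})$ of parity $|i|+|j|$, subject to
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{|i||j|+|i||k|+|j||k|}\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big).
\]
The Gauss decomposition of $(t_{ij}(u))$ has diagonal entries $d_k(u)$, and entries $x_k^+(u)$, $x_k^-(u)$ in positions $(k,k+1)$, $(k+1,k)$. Set $h_k(u)=d_k(u)^{-1}d_{k+1}(u)$. By \cite{Gow07}, and \cite{Pen16} for general parity sequences, the coefficients of these currents generate $\Y$ and give a triangular decomposition. The $d_k(u)$ commute, and
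\begin{align}
(u-v)[d_k(u),x_j^-(v)]&=s_k(\delta_{kj}-\delta_{k,j+1})\big(x_j^-(u)-x_j^-(v)\big)d_k(u),\label{eq:dx}\\
(u-v)[x_k^+(u),x_j^-(v)]&=\delta_{kj}\,s_{k+1}\big(h_k(u)-h_k(v)\big).\label{eq:xx}
\end{align}

An \emph{$\ell$-weight} is a tuple $\bz=(\zeta_1,\dots,\zeta_N)$ of series in $1+u^{-1}\C[[u^{-1}]]$. Let $L(\bz)$ be the irreducible module generated by a vector $\xi_0$ with $x_k^+(u)\xi_0=0$ and $d_k(u)\xi_0=\zeta_k(u)\xi_0$. Up to a change of parity, which we ignore, every finite-dimensional irreducible module is $L(\bz)$ for a unique $\bz$.

We have $L(\bz)=\bigoplus_{t\ge0}L^t$, where $L^t$ is spanned by the products of $t$ coefficients of the $x_k^-(u)$ applied to $\xi_0$. A vector in $L^t$ with $t>0$ that is killed by all $x_k^+(u)$ generates a proper submodule, so it is zero.

\subsection{The quiver}
Put $s_k=1$ for $k<1$ and $k>N$, and define $\sigma_k$ by $\sigma_0=0$, $\sigma_k-\sigma_{k-1}=s_k$. Consider the quiver with vertex set $\Z\times\C$ and arrows
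\[
(k-1,c)\to(k,c),\qquad (k,c)\to(k-1,c+s_k),\qquad (k,c)\to(k,c-s_k)\ \text{ if }s_k=s_{k+1}.
\]
We call them \emph{down}, \emph{up} and \emph{horizontal} arrows, and give them lengths $1$, $1$ and $2$. The \emph{level} $\Gamma_k=\{k\}\times\C$ is \emph{even} if $s_k=s_{k+1}$ and \emph{odd} otherwise. Put $\Gamma=\bigcup_{k\in I}\Gamma_k$. Two vertices joined by an arrow are \emph{adjacent}, or \emph{neighbors}. All paths are directed.

A \emph{face} is a closed path of length $4$. There are two kinds. Each horizontal arrow lies on two triangles, whose third vertices are its \emph{apexes}. Each odd level $k$ carries the squares
\[
(k,c)\to(k+1,c)\to(k,c+s_{k+1})\to(k-1,c)\to(k,c).
\]
Drawing $(k,c)$ at the point $(c+\sigma_k/2,-k)$ turns each connected component into a tiling of the plane by these faces. Every arrow lies on exactly two faces. A vertex $x$ has $e_x$ incoming and $e_x$ outgoing arrows, where $e_x=3$ on even levels and $e_x=2$ on odd levels. They alternate around $x$, and successive ones lie on a common face. In particular:
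\begin{itemize}
\item[$(*)$] a nonempty proper subset of the outgoing arrows at $x$ is next to a strictly larger number of incoming arrows, and vice versa.
\end{itemize}

The two paths that complete an arrow to a face are its \emph{complements}. A \emph{flip} replaces a subpath which is a complement of an arrow by the other complement. The next lemma is an instance of the consistency property of dimer models, cf.\ \cite{Bro12}.

\begin{lem}\label{lem:flip}
Two paths with the same endpoints and the same length are related by flips. The length of a closed path is divisible by $4$.
\end{lem}
\begin{proof}
From a vertex of level $k$, the paths of length $2$ that return to level $k$ are down-up, up-down and, on an even level, the horizontal arrow. They change $c$ by $s_{k+1}$, $s_k$ and $-s_k$. On an even level the first two differ by a flip. So, up to flips, there is exactly one such path $T_\pm$ changing $c$ by $\pm1$.

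Let $D$ and $U$ denote down and up arrows between levels $k-1$ and $k$. The path $T_{s_k}$ commutes with them, since $(DU)D=D(UD)$ and $(UD)U=U(DU)$. The paths $T_{-s_k}D$ and $DT_{-s_k}$ are complements of the same up arrow, so they agree up to a flip. The same holds for $U$. Since $T_{s_k}$ consists of an up and a down arrow, $T_+$ and $T_-$ also commute up to flips.

Hence flips bring any path to the form $D^rT_+^iT_-^j$ or $U^rT_+^iT_-^j$. The endpoints determine $r$ and $i-j$, and the length then determines $i+j$. For a closed path $r=0$ and $i=j$.
\end{proof}

For $x=(k,c)\in\Gamma$ set $a(x)=-c-\sigma_k$ and $|x|=|k|+|k+1|$. For $y\in\Gamma_j$ with $a=a(y)$, let $A_y^{-1}$ be the $\ell$-weight whose components $j$ and $j+1$ are
\[
\frac{u-a-s_j}{u-a},\qquad \frac{u-a+s_{j+1}}{u-a},
\]
and whose other components are $1$. Let $\varphi_{y,k}(u)$ be its component $k+1$ divided by its component $k$. Thus $\varphi_{y,k}=1$ for $|k-j|>1$, and
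\[
\varphi_{y,j-1}=\frac{u-a-s_j}{u-a},\qquad \varphi_{y,j}=\frac{u-a+s_{j+1}}{u-a-s_j},\qquad \varphi_{y,j+1}=\frac{u-a}{u-a+s_{j+1}}.
\]
For $x\in\Gamma_k$ not adjacent to $y$, put $\varphi_y(x)=\varphi_{y,k}(a(x))$. These formulas give:
\begin{itemize}
\item[(P1)] The order of the pole of $\varphi_{y,k}$ at $a(x)$, $x\in\Gamma_k$, is $1$ if $y\to x$, $-1$ if $x\to y$, and $0$ otherwise.
\item[(P2)] $\varphi_x(x)=-(-1)^{|x|}$, and $\varphi_y(x)\varphi_x(y)=1$ for distinct non-adjacent $x,y$.
\item[(P3)] The $A_y$ are multiplicatively independent.
\end{itemize}
For (P3), consider the smallest level occurring in a relation.

\subsection{Shapes and Gelfand-Tsetlin patterns}
A \emph{shape} $\cS=(S,C)$ consists of a finite set $S\subset\Gamma$ and a set $C$ of arrows, called \emph{cut}, such that
\begin{itemize}
\item[(S1)] both faces containing a cut arrow have all their vertices in $S$;
\item[(S2)] every face with all its vertices in $S$ contains exactly one cut arrow;
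\item[(S3)] no vertex has all of its outgoing arrows cut.
\end{itemize}
A shape is \emph{concave on the even level $k$} if every horizontal arrow of that level has at most as many apexes in $S$ as it has endpoints in $S$. It is \emph{concave} if this holds for all even levels $k\in I$.

Let $x\in\Gamma\setminus S$. \emph{Link} two neighbors of $x$ if they lie with $x$ on a face whose other vertices are all in $S$. The links divide the neighbors of $x$ in $S$ into arcs, or join them into a full cycle. Let $\mu_x$ be the number of arcs with more in-neighbors than out-neighbors of $x$. Define
\begin{equation}\label{eq:pS}
p^\cS_x=\begin{cases}
1-\#\{\text{uncut arrows }y\to x,\ y\in S\}+\#\{\text{cut arrows }x\to y\},& x\in S,\\
-\mu_x,& x\in\Gamma\setminus S,
\end{cases}
\end{equation}
and $D_k(\cS)=\sum_{x\in\Gamma_k}p_x^\cS$.

A path in $S$ without cut arrows is \emph{free}. Write $x<y$ if there is a nonempty free path from $x$ to $y$.

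\begin{lem}\label{lem:order}
The relation $<$ is a partial order on $S$. An uncut arrow $x\to y$ in $S$ gives $x<y$, and a cut one gives $y<x$. For $x\in\Gamma\setminus S$,
\[
\mu_x=\max_J\big(\#\{z\in J: z\to x\}-\#\{y\in J:x\to y\}\big),
\]
where $J$ runs over the lower sets of $S$.
\end{lem}
\begin{proof}
If a complement of an arrow is free, the arrow is cut by (S2). The complements of a cut arrow are free by (S1) and (S2). So flips preserve free paths. By Lemma \ref{lem:flip}, a nonempty closed free path could be flipped to a power of a face, contradicting (S2). This proves the first two claims.

Let $x\to y$ and $z\to x$ with $y,z\in S$. If $y,z$ are linked, then $y<z$ by (S1). Conversely, a free path from $y$ to $z$ closes up through $x$ to a path of length $4r$. If $r\ge2$, there is a path from $y$ to $z$ of the same length through $x$, made of two complements and $r-2$ faces. It is free by Lemma \ref{lem:flip}, which is impossible as $x\notin S$. So $r=1$ and $y,z$ are linked.

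The in-neighbors can be matched with distinct linked out-neighbors, except for one in each of the $\mu_x$ arcs. So the maximum is at most $\mu_x$. It is attained by the lower set generated by the in-neighbors in those arcs.
\end{proof}

A vertex is \emph{interior} if all faces containing it lie in $S$. A \emph{Gelfand-Tsetlin pattern} of shape $\cS$ is a function $\La:S\to\Z_{\ge0}$, extended by zero to $\Gamma$, such that
\[
\La_x-\La_y\in\{0,1\}\ \text{ if $x<y$ are adjacent},\qquad \La_x\le1\ \text{ if $x$ is not interior}.
\]
There are finitely many patterns, since every component of $S$ has a non-interior vertex. We write $\delta_x$ for the indicator function of $x$.

\subsection{Glued tableaux}\label{sec:glued}
Here the parity sequence is standard and $m,n\ge1$. A \emph{column} is a sequence $(y_0,\dots,y_m)$ in $\C$ with $y_{k-1}-y_k\in\{0,1\}$. A \emph{row} is a sequence $(y_m,\dots,y_N)$ with $y_k-y_{k-1}\in\{0,1\}$. We view $y_k$ as a position at time $k$. A jump between $c$ and $c+1$ at step $k$ is a box of content $c$ with entry $k$. So columns carry the even entries and rows the odd ones.

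A \emph{glued tableau} consists of finitely many columns, finitely many rows and a finite set $W\subset\C$, such that:
\begin{itemize}
\item no two columns, and no two rows, have the same position at the same time;
\item for $c\in W$, each of $c$ and $c+1$ is the position at time $m$ of exactly one of the columns and rows.
\end{itemize}

A vertex $(k,c)\in\Gamma$ is \emph{active} if $k\ne m$ or $c\in W$. A \emph{lowering move} at an active vertex $(k,c)$ changes an entry $k$ in a box of content $c$ to $k+1$. Precisely, it replaces $y_k=c$ by $c+1$ in a column if $k<m$, replaces $y_k=c+1$ by $c$ in a row if $k>m$, and does both if $k=m$. The result must be a glued tableau with the same $W$. A \emph{raising move} is the inverse, and a tableau is \emph{highest} if it admits none.

Let $T$ be highest. Take a maximal sequence of lowering moves from $T$; it is finite because each move increases the sum of the entries. Let $S$ be the set of vertices used, and let $C$ consist of the arrows in $S$ whose head is first used before their tail. Put $\cS(T)=(S,C)$.

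\section{Main results for super Yangian}\label{sec:main}
\subsection{Main results}
The parity sequence is arbitrary, except in Theorem \ref{thm:glued}.

\begin{thm}\label{thm:thin}
For every $\ell$-weight $\bz$, the module $L(\bz)$ is tame if and only if it is thin.
\end{thm}

\begin{thm}\label{thm:class}
The module $L(\bz)$ is finite-dimensional and tame if and only if there are a shape $\cS=(S,C)$ and monic polynomials $Q_k$, with $Q_k(a(x))\ne0$ for $x\in S\cap\Gamma_k$, such that
\begin{equation}\label{eq:hw}
\frac{\zeta_{k+1}(u)}{\zeta_k(u)}=Q_k(u)\prod_{x\in\Gamma_k}\big(u-a(x)\big)^{-p_x^\cS},\qquad k\in I.
\end{equation}
The shape is then unique and concave, and $Q_k=1$ on even levels. In this way the finite-dimensional irreducible tame modules are in bijection with the following data:
\begin{enumerate}
\item a series $\zeta_1\in1+u^{-1}\C[[u^{-1}]]$;
\item a concave shape $\cS$ with $D_k(\cS)\ge0$ for each odd level $k\in I$;
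\item for each odd level $k\in I$, a monic polynomial $Q_k$ of degree $D_k(\cS)$ with no root in $a(S\cap\Gamma_k)$.
\end{enumerate}
\end{thm}

Fix any total order $\prec$ on $\Gamma$. For a finitely supported $\La:\Gamma\to\Z_{\ge0}$ and $x\in\Gamma_k$ set
\[
\bz_\La=\bz\prod_yA_y^{-\La_y},\qquad
\rho_{\La,x}=-s_{k+1}\Res_{u=a(x)}\frac{\zeta_{\La,k+1}(u)}{\zeta_{\La,k}(u)},\qquad
\sE_{\La,x}=\prod_{y}\big((-1)^{|x||y|}\varphi_y(x)\big)^{\La_y},
\]
where the last product is over the $y\prec x$ not adjacent to $x$.

\begin{thm}\label{thm:basis}
The module in Theorem \ref{thm:class} has a basis $\xi_\La$, indexed by the patterns of shape $\cS$, in which $d_k(u)\xi_\La=\zeta_{\La,k}(u)\xi_\La$ and
\begin{equation}\label{eq:action}
x_k^-(u)\xi_\La=\sum_{x}\sE_{\La,x}\,\frac{\xi_{\La+\delta_x}}{u-a(x)},\qquad
x_k^+(u)\xi_\La=\sum_{x}\frac{\rho_{\La-\delta_x,x}}{\sE_{\La-\delta_x,x}}\,\frac{\xi_{\La-\delta_x}}{u-a(x)}.
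\end{equation}
The sums run over those $x\in\Gamma_k$ for which $\La+\delta_x$, respectively $\La-\delta_x$, is a pattern.
\end{thm}

\begin{thm}\label{thm:glued}
Let the parity sequence be standard and $m,n\ge1$. For a highest glued tableau $T$, the pair $\cS(T)$ is a concave shape, and its patterns are in bijection with the tableaux obtained from $T$ by moves. The concave shapes are exactly the finite unions of pairwise disjoint, non-adjacent shapes of this form.
\end{thm}

\begin{eg}
For $m=n=1$ there are no arrows within $\Gamma$. Every finite $S$ is a shape, and \eqref{eq:hw} says that $\zeta_2/\zeta_1$ is rational with simple poles. This is the criterion of \cite{Lu21}.

For $m=n=2$ with the standard parity sequence, $S_1=\{(2,0),(1,1),(3,0)\}$ is a concave shape with no cut arrows. It has $5$ patterns and $D_2=-1$, so it gives no module by itself. Adjoin $(2,\pm1)$, $(1,0)$, $(3,1)$ and cut the two arrows into $(2,0)$. This gives a concave shape $S_2$ with $16$ patterns and $D_2=1$. The union of $S_1$ and the translate of $S_2$ by $z\notin\Z$ gives a tame module of dimension $80$, with
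\[
\zeta_1=\zeta_2,\qquad \zeta_3=\zeta_4,\qquad \frac{\zeta_3(u)}{\zeta_2(u)}=\frac{(u+1)(u+3)}{(u+2)(u+2+z)}.
\]
\end{eg}

The proofs occupy the next three subsections.

\subsection{Proof of Theorem \ref{thm:thin}}
Let $p:\Gamma\to\Z$ have finite support. For $\La$ as above put
\[
p_x(\La)=p_x+\sum_{y\to x}\La_y-\sum_{x\to y}\La_y .
\]
If $\zeta_{k+1}/\zeta_k$ is rational with a pole of order $p_x$ at $a(x)$ for all $x\in\Gamma_k$, $k\in I$, we call $p$ the \emph{pole function} of $\bz$. By (P1), $p(\La)$ is then the pole function of $\bz_\La$.

The \emph{weight} of a word $w$ in the alphabet $\Gamma$ is the function $\La$ counting its letters, and we write $p_x(w)=p_x(\La)$. A letter $x$ is \emph{removable} in $w$ if it occurs and no neighbor of $x$ follows its last occurrence. It is \emph{addable} to $w$ if $p_x(w)=1$ and it is not removable. A word is \emph{legal} if each letter is addable to the prefix before it. If $x$ is removable in a legal word $w$, then $p_x(w)=1$.

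Two words are \emph{equivalent} if they differ by swaps of consecutive, distinct, non-adjacent letters. Equivalence preserves legality and the sets of addable and removable letters. We call $p$ \emph{$r$-regular} if $p_x(w)\le1$ for all $x$ and all legal $w$ with fewer than $r$ letters, and \emph{regular} if this holds for all $r$.

\begin{lem}\label{lem:words}
Let $p$ be $r$-regular.
\begin{enumerate}
\item Two distinct letters addable to a legal word with at most $r-2$ letters are not adjacent.
\item Let $ww'$ be legal with at most $r$ letters, and let $x$ be addable to $w$. If $x$ occurs in $w'$, then $ww'$ is equivalent to a word beginning with $wx$. If it does not, and $p$ is regular, then $x$ is addable to $ww'$.
\item Legal words of the same weight with at most $r$ letters are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x$ and $y$ are addable to $w$ and $x\to y$, then $wx$ is legal and $p_y(wx)=2$.

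(2) Read $w'$ up to the first $x$, or to its end. By (1), each letter read is not adjacent to $x$, so $x$ stays addable and can be swapped with it.

(3) Using (2), lengthen a common prefix of the two words one letter at a time.
\end{proof}

A \emph{state} is the weight of a legal word, and its \emph{size} is the number of letters. By (3), addable and removable letters are well defined for states of size at most $r$. Moreover, $x$ is removable in such a state $\La$ exactly when $\La-\delta_x$ is a state to which $x$ is addable.

\begin{prop}\label{prop:model}
Suppose $\bz$ has an $r$-regular pole function. Then $L^0\oplus\dots\oplus L^r$ has a basis $\xi_\La$, indexed by the states of size at most $r$, with $\xi_\La$ of $\ell$-weight $\bz_\La$. Formulas \eqref{eq:action} hold with the sums over addable and removable letters respectively, the first one for $\La$ of size less than $r$.
\end{prop}
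\begin{proof}
Let $M^t$, $t\le r$, have a basis $\xi_\La$ indexed by the states of size $t$. Define $d_k(u)$ and $x_k^\pm(u)=\sum_{x\in\Gamma_k}X_x^\pm/(u-a(x))$ on these spaces by the stated formulas. All the coefficients in \eqref{eq:action} are nonzero.

We first check \eqref{eq:dx} and \eqref{eq:xx} on $\xi_\La$ for $\La$ of size less than $r$. The first is the definition of $A_x^{-1}$. The eigenvalues of the $h_k(u)$ on $\xi_\La$ have simple poles, so the second amounts to
\begin{equation}\label{eq:XX}
\big(X_x^+X_y^--\varepsilon X_y^-X_x^+\big)\xi_\La=\delta_{xy}\,\rho_{\La,x}\,\xi_\La,\qquad \varepsilon=(-1)^{|x||y|}.
\end{equation}
Let $x=y$. If $x$ is addable, \eqref{eq:XX} holds by definition. If $x$ is removable, it follows from $\rho_{\La,x}=\varphi_x(x)\rho_{\La-\delta_x,x}$ and (P2). Otherwise $p_x(\La)\le0$ and both sides vanish.

Let $x\ne y$ and $\La'=\La-\delta_x$. If $X_x^+X_y^-\xi_\La\ne0$, then $x$ and $y$ are both removable in $\La+\delta_y$. So they are not adjacent, and both are addable to the state $\La'$. If $X_y^-X_x^+\xi_\La\ne0$, then again both are addable to $\La'$. Conversely, if both are addable to $\La'$, they are not adjacent by Lemma \ref{lem:words}(1), and both products are nonzero. Since $\rho_{\La'+\delta_y,x}=\varphi_y(x)\rho_{\La',x}$, relation \eqref{eq:XX} then reads
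\[
\varphi_y(x)\,\frac{\sE_{\La'+\delta_x,y}}{\sE_{\La',y}}=\varepsilon\,\frac{\sE_{\La'+\delta_y,x}}{\sE_{\La',x}}.
\]
For $y\prec x$ both sides equal $\varphi_y(x)$. For $x\prec y$ both equal $\varepsilon$, by (P2).

We now identify $M^t$ with $L^t$ by induction, starting from $M^0=L^0$. Suppose this is done in degrees up to $t<r$, compatibly with all currents acting between these degrees. The map $\Phi:\eta\mapsto(x_k^+(u)\eta)_{k\in I}$ is injective on $L^{t+1}$ by irreducibility. It is injective on $M^{t+1}$ because every nonzero state has a removable letter, and the pair $(\La-\delta_x,x)$ determines $\La$.

Both $L^{t+1}$ and $M^{t+1}$ are spanned by the coefficients of the $x_j^-(v)\eta$ with $\eta\in L^t=M^t$. By \eqref{eq:xx}, $\Phi(x_j^-(v)\eta)$ is expressed through the action in degrees at most $t$, so it is the same in both. This gives an isomorphism $M^{t+1}\cong L^{t+1}$ compatible with the $x_k^\pm(u)$. It is compatible with the $d_k(u)$ by \eqref{eq:dx}.
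\end{proof}

Theorem \ref{thm:thin} is contained in the following statement.

\begin{prop}\label{prop:regular}
The module $L(\bz)$ is tame if and only if $\bz$ has a regular pole function. In that case it is thin, with a basis indexed by the states.
\end{prop}
\begin{proof}
If the pole function is regular, apply Proposition \ref{prop:model} for all $r$. The $\ell$-weights $\bz_\La$ are distinct by (P3).

Conversely, let $L(\bz)$ be tame and let $\eta$ be a vector of $\ell$-weight $\bm\nu$. Let $\lambda(v)=\sum_{j\ge1}\lambda_jv^{-j}$ be the component of $x_k^-(v)\eta$ in the joint eigenspace of $\ell$-weight $\bm\nu'$. By \eqref{eq:dx},
\[
\Big(\frac{\nu'_k(u)}{\nu_k(u)}-1\Big)\lambda(v)=s_k\frac{\lambda(u)-\lambda(v)}{u-v}=-s_k\sum_{i,j\ge1}\lambda_{i+j-1}u^{-i}v^{-j}.
\]
The coefficient of $u^{-2}$ gives $\lambda_{j+1}=a\lambda_j$ for a constant $a$. So $\lambda(v)=\lambda_1/(v-a)$. Only finitely many $\bm\nu'$ have $\lambda_1\neq0$. Hence $x_k^-(v)$ sends every vector to a rational function with simple poles.

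By \eqref{eq:xx}, the first coefficient $x^+_{k,1}$ of $x_k^+(u)$ satisfies $[x_{k,1}^+,x_k^-(v)]=s_{k+1}(1-h_k(v))$. Therefore every eigenvalue of $h_k(v)$ is rational with simple poles. In particular $\bz$ has a pole function $p$, and it is $1$-regular. If $p$ is $r$-regular, Proposition \ref{prop:model} shows that $\bz_\La$ occurs in $L(\bz)$ for each state $\La$ of size $r$. Thus $p$ is $(r+1)$-regular.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:class} and \ref{thm:basis}}
We have to describe the regular functions with finitely many states.

\begin{lem}\label{lem:patterns}
Let $\cS$ be a shape and suppose $p=p^\cS$ on $S$.
\begin{enumerate}
\item For a pattern $\La$ and $x\in S$ we have $p_x(\La)\le1$. Equality holds if and only if one of $\La\pm\delta_x$ is a pattern, and they are never both patterns.
\item A word in the letters of $S$ is legal if and only if the weights of all its prefixes are patterns. Every pattern is the weight of such a word.
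\item For $x\in\Gamma\setminus S$, the maximum of $p_x(\La)$ over all patterns is $p_x+\mu_x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Give an arrow $y\to z$ in $S$ the \emph{value} $\La_y-\La_z$ if it is uncut, and $1+\La_y-\La_z$ if it is cut. The first condition on patterns says that all values are $0$ or $1$. By (S2), each face in $S$ has exactly one arrow of value $1$. Let $i_0,i_1$ count the arrows in $S$ into $x$ with values $0,1$, and let $o_0,o_1$ count those out of $x$. By \eqref{eq:pS},
\[
p_x(\La)=1-i_0+o_1+\La_x(i_0+i_1-o_0-o_1).
\]

Suppose $x$ is interior or $\La_x=0$. Then $p_x(\La)=1-i_0+o_1$. An outgoing arrow of value $1$ has both its faces in $S$, since it is cut when $\La_x=0$. So the incoming arrows next to it have value $0$. By $(*)$ we get $p_x(\La)\le1$, with equality exactly when $i_0=o_1=0$ or $o_1=e_x$. The first alternative says that $\La+\delta_x$ is a pattern. The second forces $i_1=0$, and $\La_x>0$ by (S3), so it says that $\La-\delta_x$ is a pattern.

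Suppose $x$ is not interior and $\La_x=1$. Then $\La+\delta_x$ is not a pattern, and $p_x(\La)=1-o_0+i_1$. An incoming arrow of value $1$ is cut, or starts at a vertex $z$ with $\La_z=2$, which is interior. Either way both its faces lie in $S$. Hence $i_1<e_x$. By $(*)$ we get $p_x(\La)\le1$, with equality exactly when $o_0=i_1=0$. This says that $\La-\delta_x$ is a pattern.

(2) Let $w$ have weight $\La$, and suppose all its prefixes have patterns as weights. Just after an occurrence of $x$ we have $o_0=i_1=0$. An occurrence of a neighbor destroys this until $x$ occurs again. So $x$ is removable in $w$ exactly when $\La-\delta_x$ is a pattern. By (1), $x$ is addable exactly when $\La+\delta_x$ is a pattern. The first claim follows by induction.

If $\La\ne0$ is a pattern, choose $x$ maximal for $<$ among the vertices where $\La$ is largest. Then $\La-\delta_x$ is a pattern. This gives the second claim.

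(3) The neighbors of $x$ are not interior, so $\La\le1$ on them. The support of a pattern is a lower set, and the indicator function of any lower set is a pattern. Now apply Lemma \ref{lem:order}.
\end{proof}

By a \emph{factor} of a word we mean a block of consecutive letters. We identify a path with its sequence of vertices.

\begin{lem}\label{lem:faces}
Let $p$ be regular.
\begin{enumerate}
\item No legal word has a factor $x_1\cdots x_l$ such that $x_1\to\dots\to x_l\to x_1$ is a face.
\item If $z\to x$, then any factor $x\cdots z$ of a legal word contains both complements of $z\to x$ as subsequences.
\item Between two occurrences of a letter in a legal word, all its neighbors occur.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a legal word $wx_1\cdots x_l$ of this kind with $w$ as short as possible. Within the face, $x_l$ is adjacent only to $x_1$ and $x_{l-1}$. So $p_{x_l}(w)=p_{x_l}(wx_1\cdots x_{l-1})=1$. By Lemma \ref{lem:words}(1), $x_l$ is not addable to $w$, so it is removable. Then $w$ is equivalent to some $w'x_l$. The legal word $w'x_lx_1\cdots x_{l-1}$ contradicts the choice of $w$.

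(2) The \emph{heap order} on the positions of a word is generated by the pairs $i<j$ carrying equal or adjacent letters. Its linear extensions give the equivalent words. In particular, any interval of the heap order is a factor of an equivalent word.

Suppose a position with letter $y'$ covers one with letter $y$. Then an equivalent word begins with $wyy'$ for some $w$. We cannot have $y'=y$, as $y$ is removable in $wy$. We cannot have $y'\to y$, as then $p_{y'}(w)=2$. So $y\to y'$, and saturated chains spell paths.

We use induction on the number of letters in the factor, for all arrows and all legal words at once. We may assume that the factor is the heap interval between its ends, and that $x$ and $z$ do not occur in it elsewhere. Let $\gamma$ be the path spelled by a saturated chain from one end to the other.

Suppose $\gamma$ is not a complement of $z\to x$. By Lemma \ref{lem:flip}, flips transform $\gamma$ into a positive power of a face at $x$ followed by a complement. Each of these flips changes a proper subpath, which spans a shorter factor. By induction, every path obtained is again a subsequence of our factor with the same ends. Then $x$ occurs twice in the factor, a contradiction.

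So every saturated chain spells a complement. If both complements arise, we are done. Otherwise all saturated chains spell the same one. Every position lies on a saturated chain, and positions with equal letters are comparable. So the factor is exactly this complement, contradicting (1).

(3) A saturated chain between the two occurrences spells a closed path. By Lemma \ref{lem:flip} it can be flipped to a power of any face at that letter. By (2), this power is a subsequence of the factor between the two occurrences.
\end{proof}

\begin{prop}\label{prop:shape}
A function $p$ is regular with finitely many states if and only if there is a shape $\cS$ with $p=p^\cS$ on $S$ and $p\le p^\cS$ on $\Gamma\setminus S$. The states are then the patterns of $\cS$. For any maximal legal word, $S$ is its set of letters and $C$ consists of the arrows in $S$ whose head first occurs before their tail.
\end{prop}
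\begin{proof}
Suppose $\cS$ exists. By Lemma \ref{lem:patterns}, $p$ is regular and the states are the patterns. Let $w$ be a maximal legal word. By Lemma \ref{lem:words}(2), every legal word is a prefix of a word equivalent to $w$. So $w$ contains all of $S$. If $x<y$ are adjacent, then $\La_x\ge\La_y$ for all patterns, so $x$ occurs first. This gives the description of $C$.

Conversely, let $p$ be regular with finitely many states. Take a maximal legal word $w$ and define $S$ and $C$ as stated. As before, all legal words use only letters of $S$.

Let $z\to x$ be cut. By Lemma \ref{lem:faces}(2), both complements occur between the first $x$ and the first $z$. This gives (S1). It also shows that, on each of the two faces, $z$ is the last vertex to make its first appearance. So a face has at most one cut arrow. A face in $S$ has at least one, because the first occurrences are totally ordered. This is (S2).

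Let $x\in S$. By Lemma \ref{lem:faces}(3), each neighbor occurs at most once before the first $x$. Those that do occur are the tails in $S$ of the uncut arrows into $x$, and the heads of the cut arrows out of $x$. Since $x$ is addable at that moment, $p_x$ is given by the first line of \eqref{eq:pS}.

Suppose all outgoing arrows of $x$ are cut. By (S1) and (S2), all incoming arrows are in $S$ and uncut, so $p_x=1$. Then $x$ is addable to the empty word. By Lemma \ref{lem:words}(2), no neighbor precedes the first $x$ in $w$, a contradiction. This is (S3).

Finally, all patterns are states by Lemma \ref{lem:patterns}(2). A letter $x\notin S$ is never addable or removable, so $p_x(\La)\le0$ for all patterns. Lemma \ref{lem:patterns}(3) gives $p_x\le-\mu_x$.
\end{proof}

For an even level, write $x^-\to x\to x^+$ for the horizontal arrows at $x$, and let $b(x)$ be the number of apexes of $x\to x^+$ in $S$. The in-neighbors of $x$ are $x^-$ and the apexes of $x\to x^+$. The out-neighbors are $x^+$ and the apexes of $x^-\to x$. Let $\chi$ be the indicator function of $S$.

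\begin{lem}\label{lem:concave}
Let $k\in I$ be an even level. Then $D_k(\cS)\le0$, with equality if and only if $\cS$ is concave on level $k$. In that case $\mu_x=\chi(x^-)-b(x^-)$ for $x\in\Gamma_k\setminus S$.
\end{lem}
\begin{proof}
For $x\in S$, the number $p_x^\cS$ equals $1$, minus the number of arrows from $S$ into $x$, plus the number of cut arrows at $x$. Sum this over a maximal horizontal path in $S$, with last vertex $x'$. The constant terms and the horizontal arrows contribute $1$. The other incoming arrows contribute $-\sum b(x)$. By (S1) and (S2), the cut arrows contribute the number of triangles in $S$ whose horizontal arrow is on the path. This number is $\sum_{x\ne x'}b(x)$. The total is $1-b(x')$. Hence
\[
D_k(\cS)=\sum_{x\in\Gamma_k\setminus S}(\theta_x-\mu_x),\qquad \theta_x=\chi(x^-)\big(1-b(x^-)\big).
\]
If $\theta_x=1$, then $\{x^-\}$ is an arc, so $\mu_x\ge1$. Thus every summand is at most $0$.

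Suppose $\cS$ is concave on level $k$ and $x\in\Gamma_k\setminus S$. Then $\theta_x=\chi(x^-)-b(x^-)\ge0$. At most one apex of $x\to x^+$ is in $S$, and if there is one, it is linked to $x^+$. If $x^-\in S$ and $\theta_x=0$, then $x^-$ is linked to an apex of $x^-\to x$. So all but $\theta_x$ of the in-neighbors in $S$ are matched with distinct linked out-neighbors. Hence $\mu_x=\theta_x$.

Conversely, suppose $\mu_x=\theta_x$ for all $x\in\Gamma_k\setminus S$. Since $\theta_x\ge0$, concavity holds at every horizontal arrow with tail in $S$. If it fails somewhere, take a failing arrow $x\to x^+$ such that $x^-\to x$ does not fail. Then $x\notin S$ and $\theta_x=\chi(x^-)-b(x^-)$. Taking $J=S$ in Lemma \ref{lem:order} gives $\mu_x\ge\theta_x+b(x)-\chi(x^+)>\theta_x$, a contradiction.
\end{proof}

We can now finish the proofs. Condition \eqref{eq:hw} says that $\bz$ has a pole function $p$ with $p=p^\cS$ on $S$ and $p\le p^\cS$ elsewhere. So Propositions \ref{prop:regular} and \ref{prop:shape} give the first assertion of Theorem \ref{thm:class} and the uniqueness of $\cS$. Together with Proposition \ref{prop:model} they give Theorem \ref{thm:basis}.

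The right side of \eqref{eq:hw} tends to $1$ at infinity exactly when $\deg Q_k=D_k(\cS)$. On an even level, Lemma \ref{lem:concave} shows that this means concavity together with $Q_k=1$. Since $\bz$ is determined by $\zeta_1$ and the ratios \eqref{eq:hw}, the bijection follows. \qed

\begin{rem}
The shape of a finite-dimensional tame module can be read off from the pole function $p$ of $\bz$. Start with $\La=0$, and keep adding $\delta_x$ for some vertex $x$ with $\La_x=0$ and $p_x(\La)=1$. By Lemma \ref{lem:patterns}, this lists $S$ in an order refining $<$. The cut arrows are those whose head is listed before their tail.
\end{rem}

\subsection{Proof of Theorem \ref{thm:glued}}
We encode a glued tableau by marking arrows. For each step $k$ of a column or row, mark
\begin{itemize}
\item $(k-1,c)\to(k,c)$ for a jump between $c$ and $c+1$;
\item $(k,c-1)\to(k-1,c)$ for a column resting at $c$;
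\item $(k,c)\to(k-1,c-1)$ for a row resting at $c$.
\end{itemize}
For $k\in I\setminus\{m\}$, also mark the horizontal arrow between $(k,c-1)$ and $(k,c)$ if position $c$ is empty at time $k$.

The two triangles on that horizontal arrow record the arrivals at, and the departures from, position $c$ at time $k$. The two halves of the square through $(m,c-1)$ and $(m,c)$ do the same at time $m$. So glued tableaux correspond to markings, with finitely many marked non-horizontal arrows, all between levels $0$ and $N$, such that
\begin{itemize}
\item[(a)] each triangle with its horizontal arrow in $\Gamma$ has exactly one marked arrow;
\item[(b)] no path consisting of one up and one down arrow is entirely marked;
\item[(c)] each square with a vertex in $\{m\}\times W$ has exactly one marked arrow.
\end{itemize}
In particular, no two successive arrows at an active vertex $x$ are marked. A lowering move at $x$ is possible exactly when all incoming arrows are marked, and a raising move exactly when all outgoing arrows are. A move exchanges the marked and unmarked arrows at $x$.

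\smallskip
\emph{From tableaux to shapes.} Let $T$ be highest. For active $x$ put
\begin{equation}\label{eq:pT}
p_x=1-e_x+\#\{\text{marked arrows at }x\}.
\end{equation}
There are finitely many sequences $w$ of lowering moves from $T$. So we can extend $p$ to the inactive vertices, with finite support, in such a way that $p_x(w)\le0$ for all inactive $x$ and all such $w$.

For active $x$, the number $p_x(w)$ is given by \eqref{eq:pT} for the tableau reached by $w$. So $p_x(w)\le1$, with equality exactly when a move at $x$ is possible. A raising move at $x$ is possible just after a lowering move at $x$. It is impossible initially, and after a move at a neighbor, until the next lowering move at $x$. So it is possible exactly when $x$ is removable in $w$.

By induction, the legal words are exactly the sequences of lowering moves, and $p$ is regular. By Proposition \ref{prop:shape}, $\cS(T)$ is a shape. The states are closed under deleting removable letters, so lowering moves from $T$ reach every tableau obtainable by moves. A state determines the marking, and conversely the entries of the boxes determine the state. This gives the bijection with patterns.

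On a level $k\ne m$, the number $p_x$ counts the marked non-horizontal arrows at $x$ minus the unmarked horizontal ones. By (a), $\sum_{x\in\Gamma_k}p_x=0$. Hence $D_k(\cS(T))\ge0$, and $\cS(T)$ is concave by Lemma \ref{lem:concave}.

\smallskip
\emph{From shapes to tableaux.} Let $\cS$ be a connected concave shape, and put $W=\{c:(m,c)\in S\}$. Mark the cut arrows, the non-horizontal arrows entering $S$ from outside, and the horizontal arrows of $\Gamma$ with tail outside $S$.

Conditions (a)--(c) hold for faces in $S$ by (S2). The other faces have no cut arrows, so (b) is clear for them. For (a), let $x\to x^+\to z\to x$ be a triangle not in $S$. If $x\in S$, the only marked arrow is the one entering $S$. If $x\notin S$, then $x\to x^+$ is marked and $z\to x$ is not. Neither is $x^+\to z$, because by concavity $z\in S$ implies $x^+\in S$.

Condition (c) can fail only if a square meets $S$ in exactly its two vertices $(m,c-1)$ and $(m,c)$. Then $(m\pm1,c)\notin S$. For $1\le j<m$, the horizontal arrow between $(j,c-1)$ and $(j,c)$ has apexes $(j+1,c-1)$ and $(j-1,c)$. So concavity gives, by descending induction on $j$, that $(j,c-1)\in S$ and $(j-1,c)\notin S$. For $m<j<N$ the apexes are $(j-1,c-1)$ and $(j+1,c)$, and ascending induction gives $(j,c-1)\in S$ and $(j+1,c)\notin S$. Thus $(m,c)$ is the only vertex of $S$ with second coordinate $c$. It has no neighbor with second coordinate $c-1$, and arrows change this coordinate by at most one. So $S$ is disconnected, a contradiction.

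We have obtained a glued tableau $T$. It is highest. Indeed, if all outgoing arrows at an active vertex $x$ were marked, this would contradict (S3) for $x\in S$, and concavity at $x^-\to x$ for $x\notin S$.

For $x\in S$, formula \eqref{eq:pT} coincides with \eqref{eq:pS}. For active $x\notin S$ it gives $b(x^-)-\chi(x^-)$, which is $-\mu_x$ by Lemma \ref{lem:concave}. Inactive vertices occur in no legal word, either for $T$ or for $p^\cS$. So the legal words are the same, and $\cS(T)=\cS$.

Finally, faces are connected, and the apexes of a horizontal arrow are adjacent to both its endpoints. So a disjoint, non-adjacent union of shapes is a shape, and it is concave exactly when each part is. Likewise the connected components of a shape are shapes. This completes the proof. \qed

\section{Quantum affine superalgebra}\label{sec:q}
Let $q\in\C^\times$ not be a root of unity, and put $q_k=q^{s_k}$ and $\delta(z)=\sum_{i\in\Z}z^i$. We use the standard parity sequence. The superalgebra $\Uq$ is generated by the coefficients of currents $x_k^\pm(u)$ and of commuting series $d_k^\pm(u)$ in $u^{\pm1}$, and has a triangular decomposition. Put $h_k^\pm=d_{k+1}^\pm(d_k^\pm)^{-1}$. By \cite[Theorem 3.5]{Zha16}, recalled in \cite[Section 4.2]{Lu21},
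\begin{align}
d_k^\pm(u)\,x_j^-(v)&=f_{kj}(u,v)\,x_j^-(v)\,d_k^\pm(u),\label{eq:qdx}\\
[x_k^+(u),x_j^-(v)]&=\delta_{kj}\,c_k\,\delta(u/v)\big(h_k^+(u)-h_k^-(u)\big).\label{eq:qxx}
\end{align}
Here $c_k=q_k-q_k^{-1}$,
\[
f_{jj}=\frac{q_ju-q_j^{-1}v}{u-v},\qquad f_{j+1,j}=\frac{q_{j+1}^{-1}u-q_{j+1}v}{u-v},
\]
and the other $f_{kj}$ equal $1$. We define the quiver on $\Z\times\C^\times$, replacing $c\pm1$ by $cq^{\pm2}$, and put $a(k,c)=cq^{2\sigma_k}$. For $y\in\Gamma_j$, the components of $A_y^{-1}$ are the $f_{kj}(u,a(y))$. A highest $\ell$-weight \emph{has pole function $p$} if the eigenvalues of $h_k^\pm(u)$ are the expansions at $0$ and $\infty$ of one rational function, with a pole of order $p_x$ at $a(x)$ for $x\in\Gamma_k$.

Now let $\g$ be a simple Lie algebra with symmetrized Cartan matrix $(b_{kj})$. On modules of type 1, the Drinfeld currents $x_k^\pm(u)$, $h_k^\pm(u)$ of $\Ug$ satisfy \eqref{eq:qxx} for some $c_k\ne0$. They also satisfy \eqref{eq:qdx} with $h_k^\pm$ in place of $d_k^\pm$ and $f_{kj}=(q^{b_{kj}}u-v)/(u-q^{b_{kj}}v)$; see \cite{FR99}.

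\begin{thm}\label{thm:q}
\begin{enumerate}
\item An irreducible highest weight $\Uq$-module is tame if and only if it is thin. It is finite-dimensional and tame if and only if it has a pole function $p$ with $p=p^\cS$ on $S$ and $p\le p^\cS$ elsewhere, for some shape $\cS$. This shape is unique and concave. Theorem \ref{thm:basis} holds with $1/(u-a(x))$ replaced by $\delta(a(x)/u)$ and
\[
\rho_{\La,x}=-c_k\Res_{u=a(x)}\frac{\zeta_{\La,k+1}(u)}{u\,\zeta_{\La,k}(u)}.
\]
\item For every simple Lie algebra $\g$, a finite-dimensional irreducible $\Ug$-module of type 1 is tame if and only if it is thin.
\end{enumerate}
\end{thm}
\begin{proof}
For $\Uq$, properties (P1)--(P3) follow from the formulas for $f_{kj}$ as before.

For $\Ug$, take as vertices the pairs $(j,a)$ with $j$ a node of the Dynkin diagram and $a\in\C^\times$. All of them are even, and $a(j,a)=a$. Draw an arrow $(j,a)\to(k,q^{b_{kj}}a)$ whenever $b_{kj}\ne0$, and put $\varphi_{(j,a),k}(u)=f_{kj}(u,a)$. This quiver has no loops or $2$-cycles. Properties (P1) and (P2) are immediate, and (P3) is the independence of the simple $\ell$-roots \cite{FR99}. Lemma \ref{lem:words} uses nothing else about the quiver.

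Let $h$ be rational, regular at $0$ and $\infty$, with simple poles. The difference of its two expansions is $-\sum_a\delta(a/u)\Res_{z=a}h(z)/z$. So \eqref{eq:qxx} again reduces to \eqref{eq:XX}, and the proof of Proposition \ref{prop:model} applies with \eqref{eq:qdx}, \eqref{eq:qxx} in place of \eqref{eq:dx}, \eqref{eq:xx}.

For Proposition \ref{prop:regular}, let $\lambda(v)$ be a component of $x_k^-(v)\eta$ as in its proof. By \eqref{eq:qdx}, $f_{kk}(u,v)\lambda(v)$ is $\lambda(v)$ times a scalar series in $u$. The coefficient of $u$ in $f_{kk}$ is a nonzero multiple of $v^{-1}$. So $v^{-1}\lambda(v)$ is proportional to $\lambda(v)$, and $\lambda(v)=\lambda_0\delta(a/v)$ for some $a\in\C^\times$.

By \eqref{eq:qxx}, the eigenvalue of $h_k^+(v)-h_k^-(v)$ on $\eta$ is then a finite combination of the $\delta(a/v)$. So the eigenvalues of $h_k^\pm(v)$ are the expansions of one rational function with simple poles. The rest of that proof is unchanged. This gives (2) and the first assertion of (1).

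The remaining assertions of (1) follow from Proposition \ref{prop:shape} and Lemma \ref{lem:concave}, which concern only the quiver. Here $\sum_{x\in\Gamma_k}p_x=0$, because the eigenvalue of $h_k$ is regular and nonzero at $0$ and $\infty$.
\end{proof}

\end{document}
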